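\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Non-K\"ahler manifolds with constant mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture that a compact Hermitian manifold with non-zero constant $k$th mixed curvature is K\"ahler. It fails for $k=2$ in every odd dimension $n\geq3$, for both signs of the constant. For all $k$ and all dimensions, we also determine every counterexample among Bismut torsion-parallel manifolds and among flag manifolds. In particular, the cases $k=1,3,4$ hold in these two classes.
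\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The holomorphic sectional curvature $H$ of a K\"ahler metric determines its curvature tensor. For the Chern connection of a Hermitian metric, $H$ determines only the symmetrization of that tensor. An old conjecture nevertheless predicts that a compact Hermitian manifold on which $H$ is a non-zero constant is K\"ahler. Recent work on it includes \cite{CZ3fold,QT1,QT2}.

Chu, Lee and Tam \cite{CLT} combined $H$ with the Ricci curvature of a K\"ahler metric to form the \emph{mixed curvature}. The Chern connection of a Hermitian manifold $(M^n,g)$ has four Ricci tensors $\Ric^{(1)},\dots,\Ric^{(4)}$. Accordingly, W.~Chen and Tang \cite{CT} defined the \emph{$k$th mixed curvature}
$$\cC^{(k)}_{\alpha,\beta}(X)=\alpha\,\frac{\Ric^{(k)}(X,\bar X)}{|X|^2}+\beta H(X),\qquad 0\neq X\in T^{1,0}M .$$
Throughout, $\alpha$ and $\beta$ are real constants with $\beta\ne0$, and $M$ is connected of dimension $n\geq2$. The following statement was proposed by Tang \cite{Tang} for $k=1$. Its form for general $k$ is the subject of \cite{CT,TW}.

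\begin{conjecture}[Constant Mixed Curvature Conjecture]\label{conj}
If a compact Hermitian manifold has $\cC^{(k)}_{\alpha,\beta}$ equal to a constant $c\neq0$, then its metric is K\"ahler.
\end{conjecture}

For surfaces, see \cite{Tang} when $k=1$ and \cite{CT} when $k=2$. Tang and Z.~Wang \cite{TW} proved the conjecture for locally conformally K\"ahler metrics. When $k=2$, the results of \cite{CT,TW} give a K\"ahler metric even if $c=0$. For $k=1$, S.~Chen and Zheng \cite{CZmixed} treated nilmanifolds and several other classes. Guo and Zhang studied invariant metrics on the manifolds of complete flags \cite{GZflag} and Lie--Hermitian manifolds \cite{GZlie}.

Our main result is that the conjecture fails in dimension three and in all higher odd dimensions. Recall that $g$ is \emph{balanced} if its K\"ahler form satisfies $d\omega^{n-1}=0$.

\begin{theorem}\label{main}
Let $n\geq3$ be odd and let $2\beta=(n-1)\alpha$. For every real number $c$ there is a compact balanced manifold $(M^n,g)$ with $\cC^{(2)}_{\alpha,\beta}=c$ such that $M$ admits no K\"ahler metric. If $c/\alpha>0$, then $\PP^n$ also carries a one-parameter family of non-K\"ahler metrics with $\cC^{(2)}_{\alpha,\beta}=c$.
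\end{theorem}

The simplest example is an elliptic bundle $E^n$ over $\PP^m\times\PP^m$, where $n=2m+1$. The family on $\PP^n$ consists of multiples of the $Sp(m+1)$-invariant metrics $g_t$, $t\neq1$, where $g_1$ is the Fubini--Study metric. Both are described in Section 3.

In two large classes there are no other counterexamples. A metric is \emph{Bismut torsion-parallel} (BTP) if the torsion of its Bismut connection is parallel for that connection. By a \emph{flag manifold} we mean a quotient $G/K$ of a compact connected semisimple group by the centralizer of a torus, with an invariant complex structure and any invariant Hermitian metric.

\begin{theorem}\label{class}
Let $(M^n,g)$ be a compact BTP manifold or a flag manifold. Suppose that $\cC^{(k)}_{\alpha,\beta}$ is a non-zero constant and that $g$ is not K\"ahler. Then $k=2$, $n$ is odd, and $2\beta=(n-1)\alpha$. Moreover, after scaling $g$, the following hold.

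(1) In the BTP case, $(M,g)$ is locally holomorphically isometric to $E^n$ or to $(\PP^n,g_{1/2})$. Both of these are BTP.

(2) In the flag case, $(M,g)$ is $(\PP^n,g_t)$ for some $t\neq1$.
\end{theorem}

For $\alpha=0$ the BTP case is known, see \cite{HW,CZpar,WZ}. For $k=1$, special BTP manifolds, including the balanced threefolds, were treated in \cite{CZmixed}. For non-zero constants, part (2) extends \cite{GZflag} to all flag manifolds and all $k$.

The construction also gives examples with zero constant in every dimension $n\geq3$.

\begin{theorem}\label{zero}
For every $n\geq3$ there are balanced non-K\"ahler metrics on $\PP^n$ with $\cC^{(k)}_{2,-(n+1)}=0$ for $k=1,3,4$.
\end{theorem}

We do not settle Conjecture \ref{conj} for arbitrary metrics when $k\neq2$. We also do not know a counterexample with $n$ even or with $2\beta\neq(n-1)\alpha$.

Our method comes from the work of S.~Chen and Zheng \cite{CZ} on canonical metric connections. They symmetrize the curvature, which removes all terms that are skew in a pair of indices, and for BTP metrics they recover the whole tensor from its symmetrization and the torsion. We use the first step to construct examples: their curvature consists of a term like that of the Hopf manifold and a skew term, which affects the Ricci tensors but not $H$. The second step, combined with a differential identity, gives the classification.

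\section{Preliminaries}

Let $\nabla$ be the Chern connection of $(M^n,g)$, with torsion $T$ and curvature $R$. Vectors are of type $(1,0)$ unless they carry a bar, and $\langle X,Y\rangle=g(X,\bar Y)$. In holomorphic coordinates,
\begin{equation}\label{coord}
R_{i\bar jk\bar\ell}=-g_{p\bar\ell}\,\bar\partial_j\Gamma^p_{ik}
=-\partial_i\bar\partial_jg_{k\bar\ell}+g^{\bar qp}\,\partial_ig_{k\bar q}\,\bar\partial_jg_{p\bar\ell},
\qquad T^j_{ik}=\Gamma^j_{ik}-\Gamma^j_{ki}.
\end{equation}
The metric is balanced exactly when $\sum_kT^k_{ik}=0$. Under a unitary frame $e$,
$$\Ric^{(1)}_{i\bar j}=\sum_rR_{i\bar jr\bar r},\quad
\Ric^{(2)}_{i\bar j}=\sum_rR_{r\bar ri\bar j},\quad
\Ric^{(3)}_{i\bar j}=\sum_rR_{i\bar rr\bar j},\quad
\Ric^{(4)}_{i\bar j}=\sum_rR_{r\bar ji\bar r}.$$
We identify a Hermitian tensor $A$ with an endomorphism by $A(X,\bar Y)=\langle AX,Y\rangle$. We call it \emph{closed} if the associated real $(1,1)$-form is closed.

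The equation $\cC^{(k)}_{\alpha,\beta}=c$ says that
\begin{equation}\label{A}
R(X,\bar X,X,\bar X)=A(X,\bar X)\,|X|^2\quad\text{for all }X,
\end{equation}
where $\beta A=cg-\alpha\Ric^{(k)}$. The left side of \eqref{A} is real, so $A$ is Hermitian. Let $\widehat R$ be the symmetrization of $R_{i\bar jk\bar\ell}$ in $i,k$ and in $j,\ell$. Then \eqref{A} is equivalent to
\begin{equation}\label{hat}
4\widehat R_{i\bar jk\bar\ell}=A_{i\bar j}\delta_{k\ell}+A_{k\bar\ell}\delta_{ij}+A_{i\bar\ell}\delta_{kj}+A_{k\bar j}\delta_{i\ell}.
\end{equation}
For a real constant $\lambda$, we say that $g$ satisfies $(*_\lambda)$ if \eqref{A} holds with $A-\lambda g$ closed.

\begin{lemma}\label{reduce}
Suppose that $\cC^{(k)}_{\alpha,\beta}=c\neq0$ and that $g$ is not K\"ahler.

(a) If $k\neq2$, then $g$ satisfies $(*_\lambda)$ with $\lambda=c/\beta$.

(b) If $k=2$ and $g$ is balanced, then either $g$ satisfies $(*_\lambda)$ for some $\lambda\neq0$, or else $2\beta=(n-1)\alpha$, $\tr A$ is a non-zero constant, and
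\begin{equation}\label{exc}
\Ric^{(1)}=\Ric^{(3)}=\Ric^{(4)}=\tfrac{n+1}2A,\qquad \Ric^{(2)}=(\tr A)\,g-\tfrac{n-1}2A .
\end{equation}
\end{lemma}

\begin{proof}
(a) We may assume $\alpha\neq0$. The tensor $\Ric^{(1)}$ is always closed. If $k=3$ or $4$, then $\Ric^{(k)}$ is Hermitian, so $\Ric^{(3)}=\Ric^{(4)}$. By \eqref{coord}, $\Ric^{(4)}_{i\bar j}=-\bar\partial_j\sum_r\Gamma^r_{ri}$. The associated form is real and $\bar\partial$-closed, hence closed.

(b) By \eqref{coord}, a balanced metric has $\Ric^{(1)}=\Ric^{(3)}=\Ric^{(4)}$. Call this closed tensor $\rho$. Contracting \eqref{hat} gives
\begin{equation}\label{sum}
\Ric^{(2)}=(n+2)A+(\tr A)g-3\rho,\qquad \tr\rho=\tr\Ric^{(2)}=\tfrac{n+1}2\tr A .
\end{equation}
Put $\mu=(n+2)\alpha+\beta$. The equation $\alpha\Ric^{(2)}+\beta A=cg$ and its trace become
$$\mu A-(c-\alpha\tr A)g=3\alpha\rho,\qquad \big((n+1)\alpha+2\beta\big)\tr A=2nc .$$
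Thus $\tr A$ is a non-zero constant. If $c\neq\alpha\tr A$, then $\mu\neq0$ because $g$ is not closed, and $(*_\lambda)$ holds with $\lambda\ne0$. If $c=\alpha\tr A$, then $2\beta=(n-1)\alpha$ and $\mu=\frac32(n+1)\alpha\neq0$, which gives \eqref{exc}.
\end{proof}

Next we differentiate $(*_\lambda)$. The argument is modelled on the classical prolongation of the Killing equation. For tangent vectors we write
$$[U,V]=\ad_UV=-T(U,V).$$
Assume $(*_\lambda)$, where $\lambda=0$ is allowed, and put $\sigma=A-\lambda g$. Define $s(U,V)\in S^2T^{1,0}M$ by
\begin{equation}\label{defs}
\langle s(U,V),Y\otimes Y\rangle=R(U,\bar Y,V,\bar Y)-\sigma(U,\bar Y)\langle V,Y\rangle .
\end{equation}
By \eqref{hat}, $s(U,U)=\lambda\,U\otimes U$.

\begin{lemma}\label{prolong}
If $g$ satisfies $(*_\lambda)$, then
\begin{equation}\label{ds}
2(\nabla_Ws)(U,V)=s([W,U],V)-s([U,V],W)+s([V,W],U).
\end{equation}
Moreover, with $Z=[U,V]$,
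\begin{equation}\label{key}
3\lambda\,Z\otimes Z+s\big([U,Z]+2(\nabla_UT)(U,V),V\big)-s\big([V,Z]+2(\nabla_VT)(U,V),U\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Work in a holomorphic chart where $\sigma_{i\bar j}=\partial_i\bar\partial_j\psi$. Call a field $V$ \emph{$\partial$-parallel} if $\nabla_XV=0$ for all $X$ of type $(1,0)$. Any vector extends to such a field, by keeping the functions $\langle V,\partial_j\rangle$ constant. The Lie bracket of two such fields is $-T(U,V)$, in agreement with our notation.

Let $U,V,W$ be $\partial$-parallel and let $Y$ have constant coefficients. Then $R(X,\bar Y)V=\nabla_X\nabla_{\bar Y}V$, so
$$\langle s(X,V),Y\otimes Y\rangle=Xf_V,\qquad f_V=\langle\nabla_{\bar Y}V,Y\rangle-(\bar Y\psi)\langle V,Y\rangle .$$
Applying the commutator of $W$ and $U$ to $f_V$, we get
$$(\nabla_Ws)(U,V)-(\nabla_Us)(W,V)=s([W,U],V).$$
The symmetric part of $s$ is parallel, so $(\nabla_Ws)(U,V)$ is skew in $U,V$. The alternating sum of the three cyclic permutations of the last identity is \eqref{ds}.

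In particular, $\nabla_U(s(U,V))=-s(Z,U)$ and $\nabla_V(s(U,V))=-s(Z,V)$. Since $R$ has no $(2,0)$-part,
$$(\nabla_Zs)(U,V)=(\nabla_Vs)(Z,U)-(\nabla_Us)(Z,V)+s(\nabla_VZ,U)-s(\nabla_UZ,V).$$
By \eqref{ds}, the first two terms on the right add up to $s(Z,Z)$, while the left side is
$$\tfrac12\big(s([V,Z],U)-s([U,Z],V)-s(Z,Z)\big).$$
As $\nabla_XZ=-(\nabla_XT)(U,V)$, this proves \eqref{key}.
\end{proof}

Finally we recall what is needed about the Bismut connection $\nabla^b$ and its curvature $R^b$. Under a unitary frame $e$ with coframe $\varphi$, the connection matrices are related by
\begin{equation}\label{bis}
\theta^b_{ij}=\theta_{ij}+\sum_k\big(T^j_{ik}\varphi_k-\overline{T^i_{jk}}\,\bar\varphi_k\big).
\end{equation}
Thus $\nabla^b_X=\nabla_X+\ad_X$ on $T^{1,0}M$. The BTP condition is equivalent to $\nabla^bT=0$, so each $R^b(X,\bar Y)$ is then a derivation of $T$. As in \cite{CZ}, for fixed $i,j,k,\ell$ set
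$$w=\sum_rT^r_{ik}\overline{T^r_{j\ell}},\quad v^j_i=\sum_rT^j_{ir}\overline{T^k_{\ell r}},\quad v^\ell_i=\sum_rT^\ell_{ir}\overline{T^k_{jr}},\quad v^j_k=\sum_rT^j_{kr}\overline{T^i_{\ell r}},\quad v^\ell_k=\sum_rT^\ell_{kr}\overline{T^i_{jr}}.$$

\begin{lemma}[\cite{CZ,ZZ1,ZZ2}]\label{btp}
For a BTP metric, $R^b$ is of type $(1,1)$, $R^b_{i\bar jk\bar\ell}=R^b_{k\bar\ell i\bar j}$, and
\begin{align}
R^b_{i\bar jk\bar\ell}&=\widehat R_{i\bar jk\bar\ell}-\tfrac12w-\tfrac34(v^j_i+v^\ell_k)+\tfrac14(v^\ell_i+v^j_k),\label{Rb}\\
R_{i\bar jk\bar\ell}&=\widehat R_{i\bar jk\bar\ell}+\tfrac12w+\tfrac14(v^j_i+v^\ell_k+v^j_k)-\tfrac34v^\ell_i .\label{Rc}
\end{align}
Also, $[\,,\,]$ satisfies the Jacobi identity, and $\nabla_XT=0$ for every $X$ of type $(1,0)$.
\end{lemma}

\begin{proof}
The symmetries of $R^b$ are due to Zhao and Zheng. The two formulas follow from three identities in \cite{CZ} (Lemma 10, the formula after it, and the proof of Lemma 14):
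\begin{gather*}
R^b-R=v^\ell_i-v^j_i-v^\ell_k-w,\qquad \widehat R^b=\widehat R-\tfrac14(v^j_i+v^\ell_i+v^j_k+v^\ell_k),\\
\widehat R^b=R^b+\tfrac12(w+v^j_i+v^\ell_k-v^\ell_i-v^j_k).
\end{gather*}
For the last assertion, let $\mathcal J$ be the cyclic sum of $T(T(U,V),X)$. From $\nabla^b_XT=0$ we get $(\nabla_XT)(U,V)=-\mathcal J$. The first Bianchi identity says that the cyclic sum of $(\nabla_XT)(U,V)$ is also $-\mathcal J$. Hence $\mathcal J=0$.
\end{proof}

\section{The counterexamples}

Let $h$ be a Hermitian form on $\Lambda^2\C^{n+1}$, possibly indefinite or degenerate. Let $\Omega\subset\PP^n$ be an open set such that $h$ is positive definite on $Z\wedge\C^{n+1}$ for each $[Z]\in\Omega$. Complete $Z$ to a basis $Z,u_1,\dots,u_n$ and put
$$\mathcal D(Z)=\frac{\det\big(h(Z\wedge u_k,Z\wedge u_\ell)\big)}{|\det(Z,u_1,\dots,u_n)|^2}.$$
This does not depend on the $u_k$, and $\mathcal D(\zeta Z)=|\zeta|^{2(n-1)}\mathcal D(Z)$. So for any constant $C>0$,
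\begin{equation}\label{metric}
g=\frac{h(Z\wedge dZ,Z\wedge dZ)}{F(Z)},\qquad F=C\,\mathcal D^{2/(n-1)},
\end{equation}
is a Hermitian metric on $\Omega$. For the standard $h$ it is the Fubini--Study metric. In that case the numerator is the non-flat metric with $H=0$ on $\C^n$ that appears in \cite{CCN}. See also \cite{QT1} for non-flat metrics with $H=0$.

\begin{proposition}\label{pl}
The metric \eqref{metric} is balanced, and satisfies \eqref{A} and \eqref{exc} with $A_{i\bar j}=\partial_i\bar\partial_j\log F$. Consequently,
$$\cC^{(2)}_{2,n-1}=2\tr A,\qquad \cC^{(k)}_{2,-(n+1)}=0\quad(k=1,3,4).$$
\end{proposition}

\begin{proof}
Use an affine chart $Z=u_0+\sum z_ku_k$, where $\det(u_0,\dots,u_n)=1$. The numerator of \eqref{metric} is the metric $h_{k\bar\ell}=h(Z\wedge u_k,Z\wedge u_\ell)$, whose determinant is $\mathcal D$. Its derivatives are
\begin{equation}\label{dh}
\partial_ih_{k\bar\ell}=h(u_i\wedge u_k,Z\wedge u_\ell),\qquad
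\partial_i\bar\partial_jh_{k\bar\ell}=h(u_i\wedge u_k,u_j\wedge u_\ell).
\end{equation}
By \eqref{coord}, its curvature $R^h_{i\bar jk\bar\ell}$ is skew in $i,k$ and in $j,\ell$. The conformal change gives
$$R_{i\bar jk\bar\ell}=A_{i\bar j}g_{k\bar\ell}+F^{-1}R^h_{i\bar jk\bar\ell}.$$
The last term disappears on symmetrizing, which proves \eqref{A}. Its first Ricci contraction is
$$\kappa_{i\bar j}=-\partial_i\bar\partial_j\log\mathcal D=-\tfrac{n-1}2A_{i\bar j}.$$
By skew-symmetry its other three contractions are $\kappa,-\kappa,-\kappa$. Hence
$$\Ric^{(1)}=nA+\kappa,\qquad \Ric^{(2)}=(\tr A)g+\kappa,\qquad \Ric^{(3)}=\Ric^{(4)}=A-\kappa,$$
which is \eqref{exc}. Finally, $\partial_ih_{k\bar\ell}-\partial_kh_{i\bar\ell}=2\partial_ih_{k\bar\ell}$ by \eqref{dh}. So the torsion of $g$ satisfies
$$\sum_kT^k_{ik}=2\partial_i\log\mathcal D-(n-1)\partial_i\log F=0.\qedhere$$
\end{proof}

It remains to choose $h$ so that $\tr A$ is constant and $\Omega$ has a compact quotient. In the next two examples $n=2m+1\geq3$.

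\medskip
\noindent\textbf{The elliptic bundle $E^n$.}
Write $Z=(x,y)\in\C^{m+1}\oplus\C^{m+1}$. Let $h$ be the squared norm of the component in $\C^{m+1}\otimes\C^{m+1}$, and let $\Omega=\{x\neq0,\ y\neq0\}$. Decompose $dx=ax+x'$ and $dy=by+y'$ with $x'\perp x$ and $y'\perp y$. The numerator of \eqref{metric} is
$$|x\otimes dy-dx\otimes y|^2=|x|^2|y|^2|a-b|^2+|y|^2|x'|^2+|x|^2|y'|^2 .$$
Thus $\mathcal D=(|x||y|)^{2m}$, and we take $F=|x|^2|y|^2$. Let $g',g''$ be the pullbacks of the Fubini--Study metrics with potentials $\log|x|^2$ and $\log|y|^2$. Then
$$g=g'+g''+|\vartheta|^2,\qquad\vartheta=\partial\log\frac{|x|^2}{|y|^2},\qquad A=g'+g''.$$
So $\tr A=n-1$ and $\cC^{(2)}_{2,n-1}=2(n-1)$. The metric descends to the compact manifold
$$E^n=\Omega\big/\big\langle[x:y]\mapsto[2x:y]\big\rangle .$$
This is diffeomorphic to $S^1\times\big((S^{2m+1}\times S^{2m+1})/S^1\big)$. It has $b_1=1$, so it carries no K\"ahler metric.

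To see that $E^n$ is BTP, take unitary coframes of the two factors $\PP^m$ together with $\varphi_n=\vartheta$. Let $\epsilon_i=1$ on the first factor and $\epsilon_i=-1$ on the second. Then $d\varphi_n=-\sum_{i<n}\epsilon_i\varphi_i\wedge\bar\varphi_i$. By the structure equations, $\theta_{ij}$ is the connection of the base for $i,j<n$, while $\theta_{ni}=\epsilon_i\varphi_i$ and $\theta_{nn}=0$. The only non-zero torsion components are $T^i_{in}=-T^i_{ni}=\epsilon_i$. By \eqref{bis}, $e_n$ is $\nabla^b$-parallel and $\nabla^b$ preserves the two horizontal subbundles. Hence $\nabla^bT=0$.

\medskip
\noindent\textbf{Twistor spaces.}
Let $\epsilon=\pm1$. On $\C^{n+1}$ with basis $u_0,\dots,u_n$, consider the Hermitian and symplectic forms
$$q(Z)=|Z_0|^2+|Z_1|^2+\epsilon\sum_{i\geq2}|Z_i|^2,\qquad
\varpi=dZ_0\wedge dZ_1+\epsilon\sum_{a=1}^mdZ_{2a}\wedge dZ_{2a+1}.$$
The group $G$ preserving both is $Sp(m+1)$ if $\epsilon=1$ and $Sp(1,m)$ if $\epsilon=-1$. It is transitive on $\{q=1\}$. So $\Omega=\{q>0\}\subset\PP^n$ equals $G/K$ with $K=U(1)\times Sp(m)$. This is the twistor space of the quaternionic projective or hyperbolic space. For $t>0$ take
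$$h=\epsilon\,\Lambda^2q+(t-\epsilon)|\varpi|^2 .$$
At $o=[u_0]$ the numerator of \eqref{metric} is $t|dz_1|^2+\sum_{i\geq2}|dz_i|^2$. By invariance it is positive on $\Omega$,  and $\mathcal D=t\,q^{n-1}$. Take $F=q^2$ and call the resulting metric $g_t$. The isotropy representation has two inequivalent irreducible summands, so every invariant Hermitian metric is a multiple of some $g_t$.

At $o$ we have $A=2|dz_1|^2+2\epsilon\sum_{i\geq2}|dz_i|^2$. So $A$ has the eigenvalue $2/t$ once and the eigenvalue $2\epsilon$ with multiplicity $n-1$. Therefore
\begin{equation}\label{ct}
\cC^{(2)}_{2,n-1}=4\big(t^{-1}+(n-1)\epsilon\big).
\end{equation}
Since $dF=0$ at $o$, formula \eqref{dh} gives there
\begin{equation}\label{tw}
T(\partial_i,\partial_k)=2t^{-1}(t-\epsilon)\,\varpi(u_i,u_k)\,\partial_1 .
\end{equation}
Thus $g_t$ is K\"ahler only when $t=\epsilon=1$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
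We may assume $(\alpha,\beta)=(2,n-1)$. By scaling the metric, only the sign of $c$ matters. The statement about $\PP^n$ follows from \eqref{ct} and \eqref{tw} with $\epsilon=1$.

Now let $\epsilon=-1$. By Borel \cite{Borel}, $G$ contains a torsion-free cocompact lattice $\Lambda$. Then $M=\Lambda\backslash G/K$ is a compact complex manifold carrying the balanced metrics $g_t$. The constant \eqref{ct} is positive, zero or negative according as $(n-1)t$ is less than, equal to or greater than $1$.

Suppose that $M$ had a K\"ahler form. Pull it back to $\Lambda\backslash G$, and average its values on pairs of left-invariant vector fields against Haar measure. Averaging commutes with $d$ and preserves type and positivity. We would obtain a $G$-invariant K\"ahler metric on $G/K$, contrary to \eqref{tw}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{zero}]
Apply Proposition \ref{pl} with $h$ positive definite and $\Omega=\PP^n$. If $g$ is K\"ahler, then $\Ric^{(1)}=\Ric^{(2)}$, so $nA=(\tr A)g$ by \eqref{exc}. Since $A$ and $g$ are closed, $H$ is then constant, and $g$ is a multiple of the Fubini--Study metric of some Hermitian form $q$. Hence $h=f(Z)\,\Lambda^2q$ on each decomposable vector $Z\wedge U$. Exchanging $Z$ and $U$ shows that $f$ is constant, and polarization gives $h=f\Lambda^2q$.

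Such forms depend on $(n+1)^2$ real parameters, while $h$ has $\binom{n+1}2^2$. So for $n\geq3$ a generic $h$ gives a non-K\"ahler metric.
\end{proof}

\section{Proof of Theorem \ref{class}}

We begin with a local statement.

\begin{proposition}\label{rigid}
Suppose that $g$ satisfies $(*_\lambda)$ with $\lambda\neq0$, and that $\nabla_XT=0$ for all $X$ of type $(1,0)$. Then $g$ is K\"ahler.
\end{proposition}

\begin{proof}
By the first Bianchi identity, $[\,,\,]$ makes each $T^{1,0}_pM$ a complex Lie algebra. If some $\ad_U$ has a non-zero eigenvalue, we may arrange that $[U,V]=V\neq0$. Then \eqref{key} reads $4\lambda\,V\otimes V=0$, which is false. So the algebra is nilpotent by Engel's theorem. If it is not abelian, some $Z=[U,V]\neq0$ is central, and \eqref{key} reads $3\lambda\,Z\otimes Z=0$. Hence $T=0$.
\end{proof}

By Lemmas \ref{reduce} and \ref{btp}, this settles the BTP case when $k\neq2$. In the next two proofs we therefore have $k=2$, and $c\neq0$ denotes the constant.

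\begin{proof}[\bf Proof of Theorem \ref{class} for non-balanced BTP manifolds]
We show that this case does not occur. By \cite[Proposition 1.7]{ZZ2}, there are local \emph{admissible frames}. These are unitary frames in which
$$T^n_{ij}=0,\qquad T^j_{in}=a_i\delta_{ij},\qquad R^b(X,\bar Y)e_n=0,$$
where the $a_i$ are constants with $a_n=0$ and $\sum a_i>0$. The map $P=T(\cdot,e_n)$ is a derivation of $T$, and it commutes with each $R^b(X,\bar Y)$.

Since $\widehat R^b_{i\bar jk\bar n}=0$, symmetrizing \eqref{Rb} and using \eqref{hat} gives
$$A_{i\bar j}\delta_{kn}+A_{k\bar n}\delta_{ij}+A_{i\bar n}\delta_{kj}+A_{k\bar j}\delta_{in}=(\bar a_i-\bar a_k)T^j_{ik}.$$
Taking $i=j=k$, and then $k=n$, we find $A_{i\bar j}=|a_i|^2\delta_{ij}$. For $i,k<n$, the same identity and the derivation property give
\begin{equation}\label{wt}
T^j_{ik}\neq0\ \Longrightarrow\ a_i=a_k\ \text{ and }\ a_j=2a_i .
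\end{equation}
Let $i,k<n$ with $a_i\neq a_k$, and put $N=\sum_r(|T^k_{ir}|^2+|T^i_{kr}|^2)$. By \eqref{wt}, $T(e_i,e_k)=0$ and $\sum_rT^i_{ir}\overline{T^k_{kr}}=a_i\bar a_k$. So \eqref{Rb} yields
\begin{equation}\label{two}
0=4R^b_{i\bar kk\bar i}=|a_i+a_k|^2-3N,\qquad
4R^b_{k\bar ki\bar i}=|a_i|^2+|a_k|^2-6\operatorname{Re}(a_i\bar a_k)+N .
\end{equation}

Suppose that $T(U,V)\neq0$ for some $U,V$ in the eigenspace of $P$ with eigenvalue $a\neq0$. Choose $e_k$ along $T(U,V)$, so that $a_k=2a$. By \eqref{two}, $R^b_{k\bar ki\bar i}=-|a|^2$ for every unit vector $e_i$ of the $a$-eigenspace. The derivation $R^b(e_k,\bar e_k)$ therefore acts on this eigenspace as $-|a|^2$, and $R^b_{k\bar kk\bar k}=-2|a|^2$. But \eqref{Rb} gives $R^b_{k\bar kk\bar k}=A_{k\bar k}-|a_k|^2=0$, a contradiction.

Together with \eqref{wt}, this shows that $N=0$ in \eqref{two}. Hence $a_i=\pm a_k$ for all $i,k<n$. So $a_1,\dots,a_{n-1}$ consist of a number $a>0$ repeated $p\geq1$ times and $-a$ repeated $q\geq0$ times, and $T^j_{ik}=0$ for all $i,k<n$. Now \eqref{Rc} gives, for $i,k<n$,
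$$R_{i\bar ik\bar k}=\tfrac12(a^2+a_ia_k),\qquad R_{i\bar in\bar n}=a^2,\qquad R_{n\bar nk\bar k}=R_{n\bar nn\bar n}=0 .$$
Evaluate the mixed curvature on $e_n$ and on the $a$-eigenspace:
$$c=\alpha(p+q)a^2=(\alpha p+\beta)a^2 .$$
Thus $\beta=\alpha q$, so $\alpha\neq0$ and $q>0$. The $(-a)$-eigenspace then gives $\beta=\alpha p$. Hence $p=q$, contradicting $\sum a_i>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{class} for balanced BTP manifolds]
By Proposition \ref{rigid} and Lemma \ref{reduce}(b), we have $2\beta=(n-1)\alpha$, $\tr A$ is a non-zero constant, and \eqref{exc} holds. In particular $A$ is closed. Also $n\geq3$, since balanced surfaces are K\"ahler.

Contract \eqref{Rb} and \eqref{Rc} over $k=\ell$. Since $g$ is balanced, both give
$$\tfrac14\Big((n+2)A_{i\bar j}+(\tr A)\delta_{ij}+\sum_{k,r}\big(T^j_{kr}\overline{T^i_{kr}}-T^r_{ik}\overline{T^r_{jk}}\big)\Big).$$
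By \eqref{exc}, this equals $\frac{n+1}2A_{i\bar j}$. Solving for $A$ shows that $A$ is $\nabla^b$-parallel, and hence so are $R$ and $R^b$. Pair symmetry gives $\sum_rR^b(e_r,\bar e_r)=\frac{n+1}2A$. Thus $A$ is a derivation of the Lie algebra $(T^{1,0}_pM,[\,,\,])$.

\smallskip
\emph{Step 1: the tensor $s$ of \eqref{defs}, with $\lambda=0$, vanishes.}
Its components $s^{j\ell}_{ik}$ are skew in $i,k$ and symmetric in $j,\ell$. All their traces vanish by \eqref{exc}. Combining $\nabla^b_Ws=0$ with $\nabla^b_W=\nabla_W+\ad_W$ and \eqref{ds}, we get
$$2\ad_W\big(s(U,V)\big)=s([W,U],V)+s([V,W],U)+s([U,V],W).$$
Put $(W,U,V)=(e_j,e_i,e_k)$, take the $(j,\ell)$ component, and sum over $j$. The left side vanishes, because $g$ is balanced and $T$ is skew. The last term is a trace of $s$. What remains says that
$$m^\ell_{ik}=\sum_{j,r}T^r_{ji}\,s^{j\ell}_{rk}$$
is symmetric in $i,k$.

Since $s$ is trace-free, $|s|^2=\sum s^{j\ell}_{ik}\overline{R_{i\bar jk\bar\ell}}$. Insert \eqref{Rc}. The terms $\widehat R$ and $w$ drop out by symmetry. Each of the other four terms contributes a multiple of
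$$\sum s^{j\ell}_{ik}\,\overline{T^\ell_{ir}}\,T^k_{jr}=-\sum\overline{T^\ell_{ir}}\,m^\ell_{ri}=0 .$$
So $s=0$. By \eqref{hat} and \eqref{Rc}, this means
\begin{multline}\label{E}
\sum_r\Big(\langle T(V,e_r),Y\rangle\langle U,T(Y,e_r)\rangle-\langle T(U,e_r),Y\rangle\langle V,T(Y,e_r)\rangle\Big)\\
=\langle AU,Y\rangle\langle V,Y\rangle-\langle AV,Y\rangle\langle U,Y\rangle .
\end{multline}

\smallskip
\emph{Step 2: $[X,[X,U]]$ lies in the span of $X$ and $U$.}
The conjugate of the equation $s=0$ is $R(X,\bar Y)X=A(X,\bar Y)X$. Locally write $A_{i\bar j}=\partial_i\bar\partial_j\psi$, and for $(1,0)$-fields set
$$D_XU=\nabla_XU-\tfrac12T(X,U),\qquad \widetilde D_XU=D_XU+\tfrac12\big((X\psi)U+(U\psi)X\big).$$
By \eqref{coord}, the Christoffel symbols of the torsion-free connection $\widetilde D$ are holomorphic.

On $\partial$-parallel fields $D_XU=\frac12[X,U]$, so $R^D(X,U)X=\frac14[X,[X,U]]$. The projective change from $D$ to $\widetilde D$ alters this vector only by a combination of $X$ and $U$. Hence
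$$\mathcal W(X,U)=X\wedge U\wedge[X,[X,U]]$$
is a holomorphic tensor. It is also $\partial$-parallel, so $\nabla\mathcal W=0$. It is therefore annihilated by the endomorphism
$$\sum_rR(e_r,\bar e_r)=(\tr A)\,\mathrm{Id}-\tfrac{n-1}2A .$$
The derivation $A$ annihilates $\mathcal W$, while $\mathrm{Id}$ acts on it by the factor $3-5=-2$. Since $\tr A\neq0$, we get $\mathcal W=0$.

\smallskip
\emph{Step 3: the torsion.}
By Step 2, $\ad_X^2$ acts on $T^{1,0}_pM/\C X$ as a scalar $b(X)$ for each $X\neq0$.

Suppose first that $b\not\equiv0$, and choose $X$ with $b(X)=1$. The algebra is $\C X\oplus L_+\oplus L_-$, where $\ad_X=\pm1$ on $L_\pm$. Since $g$ is balanced, $\dim L_+=\dim L_-$. Both $L_\pm$ are abelian, and $[U,V]=\phi(U,V)X$ for $U\in L_+$ and $V\in L_-$. The Jacobi identity gives $\phi(U,V)U'=\phi(U',V)U$ for $U'\in L_+$. If $\phi\neq0$, the algebra is therefore $\mathfrak{sl}_2$, whose derivations have trace zero. As $\tr A\neq0$, we have $\phi=0$, and the derived algebra is the abelian ideal $\fd=L_+\oplus L_-$.

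Choose a unit vector $e_n\perp\fd$ such that $P=\ad_{e_n}|_{\fd}$ has real eigenvalues $\pm a$. The Hermitian derivation $A$ preserves $\fd$, so $Ae_n=\lambda_0e_n$ and $AP-PA=\lambda_0P$ on $\fd$. Since $\tr P^2\neq0$, we have $\lambda_0=0$. Equation \eqref{E} with $U\in\fd$, $V=e_n$ and $Y\in e_n+\fd$ gives $A|_{\fd}=PP^*$. This commutes with the invertible map $P$, so $P$ is normal and $L_+\perp L_-$. Up to scale, $T$ and $A$ are those of $E^n$.

Now suppose that $b\equiv0$. The algebra is nilpotent by Engel's theorem. Since $[X,[X,U]]\in\C X$ and $\ad_{[X,U]}$ is nilpotent, $\ad_X^2=0$. So $[X,[Y,Z]]$ is totally skew, and it vanishes by the Jacobi identity. Thus the derived algebra $\fd\neq0$ is central.

Let $\fu=\fd^\perp$. Equation \eqref{E} with $U,V,Y\in\fu$ shows that $A$ is a scalar $\lambda_0$ on $\fu$. It then equals $2\lambda_0$ on $\fd=[\fu,\fu]$, and $\lambda_0\neq0$. In a unitary frame adapted to $\fu\oplus\fd$, let $B_j$ be the skew matrix $(T^j_{ik})_{e_i,e_k\in\fu}$, for $e_j\in\fd$. Equation \eqref{E} with $U\in\fd$ and $V\in\fu$ gives
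$$B_jB_\ell^*=\lambda_0\,\delta_{j\ell}\,\mathrm{Id}.$$
Hence $\lambda_0>0$, $\dim\fd=1$, and $\lambda_0^{-1/2}B_j$ is skew-symmetric and unitary. Such a matrix has even size and is unitarily congruent to the standard symplectic matrix. So $T$ and $A$ are again determined up to scale. In both cases $n$ is odd.

\smallskip
\emph{Step 4: the models.}
We saw that $E^n$ is BTP. For the second model, take the normal homogeneous metric on $\PP^n=Sp(m+1)/(U(1)\times Sp(m))$. Its canonical connection preserves the metric and the complex structure, and has parallel, totally skew torsion. It is therefore the Bismut connection. The torsion is non-zero because the pair is not symmetric. So this metric is a non-K\"ahler BTP multiple of some $g_t$. By \eqref{tw} it belongs to the nilpotent case of Step 3, where the eigenvalues of $A$ are in the ratio $2:1$. Hence $t=1/2$.

By \eqref{hat} and \eqref{Rb}, $T$ and $A$ determine $R^b$. So after scaling, the torsion and curvature of $\nabla^b$ at $p$ agree, under a unitary map, with those of one of the two models. They are parallel on both manifolds. The unitary map therefore extends to a local affine isomorphism \cite[Chapter VI, Theorem 7.4]{KN}. This isomorphism preserves the metric and the complex structure, since both are parallel.
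\end{proof}

This proof does not use the classification of balanced BTP threefolds. We note that $(\PP^3,g_{1/2})$ has torsion of rank one, so it has to be added to the rank one case of that classification as quoted in \cite[Section 4]{CZ}.

\begin{proof}[\bf Proof of Theorem \ref{class} for flag manifolds]
We may assume that $G$ acts almost effectively. Fix a maximal torus in $K$. At the base point, $T^{1,0}_oM=\bigoplus_{\mu\in\Phi}\C E_\mu$, where $\Phi$ consists of the positive roots that are not roots of $K$. If a sum of two elements of $\Phi$ is a root, it lies in $\Phi$. There is no non-zero invariant $1$-form, so $g$ is balanced.

We claim that $\Phi$ contains no strongly orthogonal pair, that is, no $\mu\neq\nu$ such that neither of $\mu\pm\nu$ is a root. Otherwise the orbit of the corresponding $SU(2)\times SU(2)$ is a complex surface, isometric to a product of round spheres. Its Chern second fundamental form vanishes, since $2\mu$, $2\nu$ and $\mu+\nu$ are not weights of $T^{1,0}_oM$. So \eqref{A} restricts to
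$$\kappa_1|x_1|^4+\kappa_2|x_2|^4=A(X,\bar X)\,(|x_1|^2+|x_2|^2),\qquad\kappa_1,\kappa_2>0 .$$
Comparing coefficients gives $\kappa_1+\kappa_2=0$, which proves the claim.

The positive roots of $G_2$ form three strongly orthogonal pairs, and at most one of them can be a root of $K$. So $G$ has no factor $G_2$. If $\mu,\nu\in\Phi$ and $\mu+2\nu$ were a root, then $\mu$ and $\mu+2\nu$ would be strongly orthogonal long roots of a subsystem $B_2$. Hence $\mu+2\nu$ is never a root.

Suppose that $(*_\lambda)$ holds with $\lambda\neq0$, and take $U=E_\mu$, $V=E_\nu$ in \eqref{key}. The first arguments of $s$ there have weights $2\mu+\nu$ and $\mu+2\nu$, so they vanish. This gives $T(E_\mu,E_\nu)=0$ for all $\mu,\nu$, and $g$ is K\"ahler, contrary to our assumption. By Lemma \ref{reduce}, we conclude that $k=2$, $2\beta=(n-1)\alpha$, and \eqref{exc} holds.

For $\mu\in\Phi$, let $C_\mu\cong\PP^1$ be the orbit of the corresponding $SU(2)$. Its second fundamental form also vanishes, so $A$ restricts to its Ricci tensor. By \eqref{exc},
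$$c_1(M)\cdot C_\mu=\tfrac{n+1}2\deg TC_\mu=n+1 .$$
These curves generate $H_2(M,\mathbb Z)$. So $M$ is a Fano manifold whose first Chern class is divisible by $n+1$, and $M=\PP^n$ by Kobayashi and Ochiai \cite{KO}. The only compact connected groups acting transitively on $\PP^n$ are, locally, $SU(n+1)$ and, when $n=2m+1$, $Sp(m+1)$ \cite{On}. The first preserves only K\"ahler metrics. Hence $n$ is odd and $g$ is a multiple of $g_t$ with $t\neq1$.
\end{proof}

\end{document}
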